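\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}
\newcommand{\RSD}{\mathrm{RSD}}
\newcommand{\eps}{\varepsilon}

\title{\bf Dominating Random Serial Dictatorship\\ in Balanced Markets for Almost All Rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It is an open question whether \emph{random serial dictatorship (RSD)} is dominated by another strategyproof mechanism when there are $n$ agents and $n$ objects.
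We do not settle this question on the full preference domain, but we show that the answer is positive once an exponentially small fraction of the rankings is set aside.
For every $n\ge 7$, we construct an anonymous, ex-post efficient, and weakly strategyproof mechanism that dominates RSD, and under which truthful reporting is a dominant strategy for all but an $O(n^7 2^{-n})$ fraction of the rankings.
We also show that for every $n\ge 6$, a strategyproof mechanism dominates RSD on the single-peaked domain.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Dormitory rooms, parking spaces, and work shifts are often handed out one per person and without payments.
A standard way to do so is \emph{random serial dictatorship (RSD)}, also called random priority: the agents are lined up in a uniformly random order, and each takes her favorite object among those that are left \citep{AbdulkadirogluSo98}.
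RSD is strategyproof and ex-post efficient, and it treats equals equally.
Nevertheless, \citet{BogomolnaiaMo01} observed that its lotteries can sometimes be improved for all agents at once in the sense of stochastic dominance.
One may therefore ask whether some strategyproof mechanism \emph{dominates} RSD, meaning that it is at least as good for every agent at every profile and better for some agent at some profile.
This question goes back to \citet{Zhou90}.

\citet{Erdil14} showed that RSD is dominated when agents may prefer to stay unassigned.
For $n$ agents who find all $m$ objects acceptable, dominating mechanisms were found by \citet{BenZaquenHo26} when $4\le n\le m-1$ or $n\ge m+2\ge 4$, and by \citet{CsajiPe26} when $n>m\ge 3$.
The classic \emph{balanced} case $n=m$ has resisted these efforts.
\citet{BasteckEh25} proved that no strategyproof mechanism with an additional property called bounded invariance dominates RSD.
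Among mechanisms that share the three properties of RSD listed above, RSD is undominated for $n\le 4$ \citep{BenZaquenHo26} and, by a computer-assisted proof, for $n=5$ \citep{CsajiPe26}; the latter work leaves $n\ge 6$ open.
On the positive side, \citeauthor{CsajiPe26} noted that their mechanism applies to balanced markets in which all agents rank a fixed object last.
This restriction keeps only a $1/n$ fraction of the rankings.

The next example shows where the difficulty lies.

\begin{example}
\label{ex:intro}
Following \citet{BogomolnaiaMo01}, let agents $1$ and $2$ have the ranking $a\succ b\succ c\succ d$, and let agents $3$ and $4$ have the ranking $b\succ a\succ d\succ c$.
RSD gives $b$ to agent~$1$ with probability $1/12$ and gives $a$ to agent~$3$ with probability $1/12$, so both would like to swap these shares.
However, a strategyproof mechanism must give agent~$1$ the same probability of $a$ if she reports $a\succ c\succ d\succ b$ instead.
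With this report she never receives $b$ under RSD, so she has nothing to offer to agent~$3$.
\end{example}

Thus, a swap of two fixed objects runs into trouble with the rankings that end in one of them, and these form a $2/n$ fraction of all rankings.
Our main result is that longer trades confine the trouble to an exponentially small fraction.
We construct an anonymous and ex-post efficient mechanism that dominates RSD on the full domain, and under which truthful reporting is a dominant strategy for all but an $O(n^7 2^{-n})$ fraction of the rankings.
Deleting the exceptional rankings leaves a domain on which RSD is dominated by a mechanism with all three of its properties, none of them relaxed.
We also give a positive answer on the single-peaked domain, this time without ex-post efficiency.
The question for the full domain, with no exceptional rankings, remains open.

Our construction borrows several devices.
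Auxiliary agents who choose first were used by \citet{BenZaquenHo26}, and reweighting a few picking orders so that only the intended agents are affected is the idea behind the mechanisms of \citet{CsajiPe26}.
Our agents trade along a cycle of a pointing graph, as in the top trading cycles algorithm \citep{ShapleySc74}, except that an agent points to what she gives up rather than to what she receives.
The incentive argument uses the correspondence between graphs with one cycle and rooted trees that is familiar from the Markov chain tree theorem \citep{AnantharamTs89}.

\section{Preliminaries}

Let $N$ be a set of $n$ agents and $M$ a set of $n$ objects.
A \emph{ranking} is a strict linear order on $M$, and a \emph{top set} of a ranking consists of some object together with all objects ranked above it.
A \emph{profile} $R=(R_i)_{i\in N}$ lists one ranking per agent, and $R_{-i}$ denotes the rankings of the agents other than $i$.
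A \emph{domain} is a set of rankings; the \emph{full domain} contains all $n!$ of them.

A \emph{mechanism} $\varphi$ maps every profile of rankings from its domain to a probability distribution over one-to-one assignments of objects to agents.
We write $\varphi_i(R)$ for the resulting lottery of agent~$i$, and $\varphi_i(R)(S)$ for the probability that she receives an object in $S\subseteq M$.
For an object $o$, we write $\mathbf{1}_o$ for the lottery that gives $o$ with certainty.
A lottery $X$ is \emph{at least as good as} a lottery $Y$ for a ranking if $X(S)\ge Y(S)$ for every top set $S$ of that ranking, and it is \emph{better} if in addition $X\ne Y$.

\begin{definition}
A mechanism $\varphi$ \emph{dominates} a mechanism $\psi$ if $\varphi_i(R)$ is at least as good as $\psi_i(R)$ for $R_i$ for every profile $R$ and agent $i$, and is better for at least one such pair.
\end{definition}

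\begin{definition}
A mechanism $\varphi$ is:
\begin{itemize}
\item \emph{truthful for} a given ranking if, whenever $R_i$ is this ranking, $\varphi_i(R_i,R_{-i})$ is at least as good as $\varphi_i(R'_i,R_{-i})$ for $R_i$, for all $i$, $R_{-i}$, and $R'_i$;
\item \emph{strategyproof} if it is truthful for every ranking in its domain;
\item \emph{weakly strategyproof} if $\varphi_i(R'_i,R_{-i})$ is never better than $\varphi_i(R_i,R_{-i})$ for $R_i$;
\item \emph{ex-post efficient} if it puts positive probability only on Pareto optimal assignments;
\item \emph{anonymous} if renaming the agents renames the outcome accordingly.
\end{itemize}
\end{definition}

An anonymous mechanism \emph{treats equals equally}, that is, it gives the same lottery to agents who report the same ranking.

Given an \emph{order} of the agents, \emph{serial dictatorship} lets them pick in this order, each taking her best remaining object.
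The outcome is always Pareto optimal.
RSD gives probability $1/n!$ to each order.
We will need the following quantitative form of its strategyproofness.

\begin{proposition}
\label{prop:margin}
Fix an agent $i$ and rankings $R_{-i}$.
Let $R_i$ and $R'_i$ be two rankings, and let $S$ be a top set of $R_i$.
Then
\[
\RSD_i(R_i,R_{-i})(S)-\RSD_i(R'_i,R_{-i})(S)=\frac{r}{n!},
\]
where $r$ is the number of orders in which $i$ receives an object in $S$ when reporting $R_i$ but not when reporting $R'_i$.
\end{proposition}

\begin{proof}
In each order, the set of objects left at the turn of agent $i$ does not depend on her report.
If this set meets $S$, then she receives an object in $S$ by reporting $R_i$.
Hence there is no order in which $R'_i$ yields an object in $S$ while $R_i$ does not.
\end{proof}

The \emph{symmetrization} of a mechanism is the average of the $n!$ mechanisms obtained from it by renaming the agents.
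It is anonymous.
Since RSD is anonymous and the relevant conditions are preserved under averaging, symmetrization preserves domination of RSD, ex-post efficiency, and truthfulness for any given ranking.

\section{Main Results}

We begin with the full domain.

\begin{theorem}
\label{thm:main}
For every $n\ge 7$, there are a set $\mathcal{E}$ of rankings with $|\mathcal{E}|/n!=O(n^7 2^{-n})$ and an anonymous, ex-post efficient, and weakly strategyproof mechanism on the full domain that dominates RSD and is truthful for every ranking outside $\mathcal{E}$.
Moreover, some agent is better off than under RSD at a profile that contains no ranking from $\mathcal{E}$.
\end{theorem}

\begin{proof}
Let $k=\lfloor (n-3)/2\rfloor\ge 2$ and $t=n-k-1$, so that $t\in\{k+2,k+3\}$.
Name the objects
\[
o_1,\dots,o_k,\qquad w_1,\dots,w_t,\qquad z,
\]
and let $O=\{o_1,\dots,o_k\}$.
We call $k$ of the agents \emph{traders} and name them $1,\dots,k$.
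The other $t+1$ agents are the \emph{helpers} $h_0,h_1,\dots,h_t$.
Only objects in $O$ will be traded, and only among the traders.
The purpose of the helpers is to leave suitable sets of objects to the traders.

Arrange $1,\dots,k$ in a binary tree with root $1$, in which the children of $q$ are those of $2q$ and $2q+1$ that are at most $k$.
For $j\in\{1,\dots,k\}$, let $P_j$ be the set of nodes on the path from the root to $j$, and let $C_j$ consist of the root and all children of nodes in $P_j$.
Then
\[
P_j\subseteq C_j\subseteq\{1,\dots,k\}\qquad\text{and}\qquad |C_j|\le 1+2\log_2 k .
\]
We say that the helpers are \emph{in place} if their rankings begin as follows.
\begin{itemize}
\item Helper $h_0$ ranks $w_1$ first.
\item For $1\le q\le k$, helper $h_q$ ranks $z$ first and $w_q$ second, followed by the objects $w_c$ for the children $c$ of $q$, followed by $o_q$.
\item For $k<q\le t$, helper $h_q$ ranks $z$ first and $w_q$ second.
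\end{itemize}

\begin{claim}
\label{claim:helpers}
There are matrices $A_1,\dots,A_k$ and $B_1,\dots,B_t$, with rows indexed by helpers and columns by objects, such that the following holds whenever the helpers are in place.
For all $j\in\{1,\dots,k\}$ and $p\in\{1,\dots,t\}\setminus C_j$, there is an order $\tau_{j,p}$ of the helpers such that, if they pick first and in this order, then the $0/1$ matrix of their picks is $A_j+B_p$ and the set of objects left is $(O\setminus\{o_j\})\cup\{w_p\}$.
\end{claim}

\begin{claimproof}
Let $h_p$ pick first; she takes $z$.
Next come the helpers $h_q$ with $q\in\{1,\dots,t\}\setminus(P_j\cup\{p\})$, each of whom takes $w_q$.
Then $h_0$ takes $w_1$.
Finally, the helpers $h_q$ with $q\in P_j$ pick, from the root downwards.

At the turn of such a helper $h_q$, the objects $z$ and $w_q$ are gone, the latter having been taken by the helper just before her.
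If $c$ is a child of $q$ outside $P_j$, then $c\neq p$ because $c\in C_j$, so $w_c$ is gone as well.
Hence, if $q\ne j$, she takes $w_c$ for the child $c$ of $q$ that lies in $P_j$, and if $q=j$, she takes $o_j$.
The objects left are $w_p$ and those in $O\setminus\{o_j\}$.

Let $A_j$ be the $0/1$ matrix that gives these picks to $h_0$ and to the helpers $h_q$ with $q\in P_j$, and gives $w_q$ to every other helper $h_q$.
Let $B_p$ have entry $1$ at $(h_p,z)$, entry $-1$ at $(h_p,w_p)$, and zeros elsewhere.
Since $p\notin P_j$, the matrix of picks is $A_j+B_p$.
\end{claimproof}

Consider a ranking whose best and second best objects within $O$ are $o_j$ and $o_\ell$, respectively.
An index $p\in\{1,\dots,t\}\setminus(C_j\cup C_\ell)$ is a \emph{witness} for this ranking if $w_p$ is ranked below $o_\ell$.
A ranking is \emph{regular} if it has a witness, and $\mathcal{E}$ is the set of rankings that are not regular.

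\begin{claim}
\label{claim:count}
$|\mathcal{E}|/n!=O(n^7 2^{-n})$.
\end{claim}

\begin{claimproof}
Fix distinct $j,\ell\in\{1,\dots,k\}$ and let $s=t-|C_j\cup C_\ell|$.
Suppose that a ranking in $\mathcal{E}$ has $o_j$ and $o_\ell$ as its best and second best objects within $O$.
Then it places $o_j$ and the $s$ objects $w_p$ with $p\notin C_j\cup C_\ell$ above all $k-1$ objects of $O\setminus\{o_j\}$.
A uniformly random ranking does so with probability $1/\binom{a}{k-1}$, where $a=s+k$.

Since $t+k=n-1$ and $|C_j\cup C_\ell|\le 1+4\log_2 k$, we have $n-2-4\log_2 k\le a\le n-1$.
In particular, $k-1$ differs from $a/2$ by $O(\log n)$.
Within this distance from the middle, the ratio of consecutive binomial coefficients is $1\pm O(\log n/n)$.
Therefore,
\[
\binom{a}{k-1}=(1-o(1))\binom{a}{\lfloor a/2\rfloor}\ge(1-o(1))\,\frac{2^a}{a+1}=\Omega\!\left(\frac{2^n}{n^5}\right).
\]
Summing over the fewer than $n^2$ pairs $(j,\ell)$ proves the claim.
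\end{claimproof}

We now define a mechanism $\varphi$; the mechanism in the theorem will be its symmetrization.
Let $\eps=1/(2\cdot n!)$.

\begin{enumerate}
\item Trader $j$ is \emph{ready} if her report is regular and $o_j$ is her best object within $O$.
A ready trader $j$ \emph{points to} the trader $\ell(j)$ such that $o_{\ell(j)}$ is her second best object within $O$.

\item A profile is \emph{active} if the helpers are in place, all traders are ready, and the directed graph formed by the pointers has exactly one cycle.
At every other profile, $\varphi$ coincides with RSD.

\item At an active profile, consider each trader $j$ on the cycle, and let $p(j)$ be the smallest witness for her report.
Define two orders of all agents:
\[
d_j=\big(\tau_{j,\,p(j)},\ j,\ \text{the other traders}\big),\qquad
d'_j=\big(\tau_{\ell(j),\,p(j)},\ j,\ \text{the other traders}\big),
\]
where the other traders appear in increasing order.
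Both are well defined because $p(j)\notin C_j\cup C_{\ell(j)}$.

\item Starting from the uniform distribution over orders, move probability $\eps$ from $d_j$ to $d'_j$ for every trader $j$ on the cycle.
Then run serial dictatorship.
\end{enumerate}

The orders $d_j$ are distinct, since they differ in the first trader to pick.
Hence no probability becomes negative.
Every outcome of $\varphi$ is the outcome of a serial dictatorship, so $\varphi$ is ex-post efficient.

\begin{claim}
\label{claim:effect}
At an active profile $R$, every trader $j$ on the cycle receives
\[
\varphi_j(R)=\RSD_j(R)+\eps\,\big(\mathbf{1}_{o_j}-\mathbf{1}_{o_{\ell(j)}}\big),
\]
and every other agent receives the same lottery as under RSD.
\end{claim}

\begin{claimproof}
Fix $j$ on the cycle, and write $\ell=\ell(j)$ and $p=p(j)$.
By Claim~\ref{claim:helpers}, in $d_j$ trader $j$ chooses from $(O\setminus\{o_j\})\cup\{w_p\}$, so she takes $o_\ell$.
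In $d'_j$ she chooses from $(O\setminus\{o_\ell\})\cup\{w_p\}$, so she takes $o_j$.
In both orders, the set left after her turn is $(O\setminus\{o_j,o_\ell\})\cup\{w_p\}$, so every other trader receives the same object in $d_j$ as in $d'_j$.
This proves the statement for the traders.

Replacing $d_j$ by $d'_j$ changes the helpers' picks by $(A_\ell+B_p)-(A_j+B_p)=A_{\ell(j)}-A_j$.
These differences sum to zero along the cycle, so the helpers' lotteries do not change.
\end{claimproof}

A ready trader $j$ prefers $o_j$ to $o_{\ell(j)}$.
By Claim~\ref{claim:effect}, $\varphi$ is therefore at least as good as RSD for every agent at every profile, and it is better for some agent at every active profile.

There is an active profile in which all rankings are regular.
To see this, note that $t-1>k$, so every ranking that ends in $w_{t-1}$ or $w_t$ is regular.
Put the helpers in place, and complete their rankings so that $h_t$ ranks $w_{t-1}$ last and all other helpers rank $w_t$ last.
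Let each trader $j$ rank $o_j$ first, $o_{j+1}$ second, and $w_t$ last, where $o_{k+1}=o_1$.
This profile is active, so $\varphi$ dominates RSD.

We turn to incentives.
The key point is that a trader cannot use her pointer to influence whether she trades.

\begin{claim}
\label{claim:pointer}
For every agent $i$ and all rankings $R_{-i}$, one of the following holds.
\begin{itemize}
\item[\textup{(i)}] Agent $i$ receives her RSD lottery whatever she reports.
\item[\textup{(ii)}] Agent $i$ is a trader $j$, and the helpers are in place.
If her report makes her ready and points to $\ell$, then she receives her RSD lottery plus $\eps(\mathbf{1}_{o_j}-\mathbf{1}_{o_\ell})$.
If it does not make her ready, then she receives her RSD lottery.
\end{itemize}
\end{claim}

\begin{claimproof}
For a helper, (i) holds by Claim~\ref{claim:effect}.
For a trader $j$, consider the following condition on $R_{-j}$: the helpers are in place, all other traders are ready, and following the pointers from any other trader leads to $j$.
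If the condition holds and $j$ is ready, then, wherever she points, the graph has exactly one cycle and this cycle contains $j$.
This gives (ii).

Conversely, suppose that for some report of $j$ the profile is active and $j$ is on the cycle.
Then the pointers lead from every other trader to the cycle and thus to $j$, and the pointer of $j$ is not used before $j$ is reached.
So the condition holds.
It follows that if the condition fails, then (i) holds.
\end{claimproof}

\begin{claim}
\label{claim:incentive}
Fix $i$, $R_{-i}$, and two rankings $R_i,R'_i$.
Then $\varphi_i(R_i,R_{-i})$ is at least as good as $\varphi_i(R'_i,R_{-i})$ for $R_i$ in each of the following cases:
\begin{itemize}
\item[\textup{(a)}] $R_i$ is regular;
\item[\textup{(b)}] in every order, serial dictatorship gives $i$ the same object under $R_i$ as under $R'_i$.
\end{itemize}
\end{claim}

\begin{claimproof}
We omit $R_{-i}$ from the notation.
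For every top set $S$ of $R_i$, we already know that
\begin{equation}
\label{eq:chain}
\varphi_i(R_i)(S)\ \ge\ \RSD_i(R_i)(S)\ \ge\ \RSD_i(R'_i)(S).
\end{equation}
So we are done if $\varphi_i(R'_i)=\RSD_i(R'_i)$.
We may therefore assume that Claim~\ref{claim:pointer}(ii) applies, that $i$ is the trader $j$, and that $R'_j$ makes her ready and points to some $\ell$.
By \eqref{eq:chain}, it suffices to consider the top sets $S$ of $R_j$ with $o_j\in S$ and $o_\ell\notin S$.
For such a set,
\[
\varphi_j(R'_j)(S)=\RSD_j(R'_j)(S)+\eps,
\]
so it is enough to show that one of the two inequalities in \eqref{eq:chain} holds with a margin of at least $\eps$.
Let $p$ be a witness for $R'_j$, and let $d$ be an order that begins with $\tau_{j,p}$ followed by $j$.
In $d$, trader $j$ chooses from $(O\setminus\{o_j\})\cup\{w_p\}$, and under $R'_j$ she takes $o_\ell$.

For (a), we distinguish two cases.
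\begin{itemize}
\item Suppose that $S$ contains an object of $O\setminus\{o_j\}$.
Then, in the order $d$, she receives an object in $S$ under $R_j$ but not under $R'_j$.
By Proposition~\ref{prop:margin}, the second inequality in \eqref{eq:chain} has a margin of at least $1/n!>\eps$.
\item Suppose that $S\cap O=\{o_j\}$.
Then $o_j$ is the best object of $R_j$ within $O$.
As $R_j$ is regular, it makes her ready, and the object that she gives up lies outside $S$.
By Claim~\ref{claim:pointer}(ii), the first inequality in \eqref{eq:chain} has a margin of $\eps$.
\end{itemize}

For (b), she also takes $o_\ell$ in the order $d$ under $R_j$.
Thus $R_j$ ranks $o_\ell$ above $w_p$ and above all objects of $O\setminus\{o_j,o_\ell\}$.
If $R_j$ ranks $o_j$ above $o_\ell$, then $p$ is a witness for $R_j$, and (a) applies.
Otherwise, no top set of $R_j$ contains $o_j$ without containing $o_\ell$, and there is nothing to check.
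\end{claimproof}

Let $\bar\varphi$ be the symmetrization of $\varphi$.
It is anonymous and ex-post efficient, it dominates RSD, and it is better for some agent at the profile of regular rankings given above.
By Claim~\ref{claim:incentive}(a), it is truthful for every regular ranking.

It remains to verify weak strategyproofness.
Fix $i$, $R_{-i}$, $R_i$, and $R'_i$.
If the two reports give $i$ the same object in every order, then Claim~\ref{claim:incentive}(b) applies to each renamed copy of $\varphi$, so $\bar\varphi_i(R_i)$ is at least as good as $\bar\varphi_i(R'_i)$ for $R_i$.
Otherwise, there is an order in which $R_i$ yields an object $x$ and $R'_i$ yields a different object, which $R_i$ necessarily ranks below $x$.
Let $S$ be the top set of $R_i$ that ends at $x$.
By Claim~\ref{claim:effect} and Proposition~\ref{prop:margin},
\[
\bar\varphi_i(R'_i)(S)\ \le\ \RSD_i(R'_i)(S)+\eps\ <\ \RSD_i(R_i)(S)\ \le\ \bar\varphi_i(R_i)(S).
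\]
In neither case is $\bar\varphi_i(R'_i)$ better than $\bar\varphi_i(R_i)$ for $R_i$.
\end{proof}

The smallest case of the construction looks as follows.

\begin{example}
\label{ex:seven}
Let $n=7$, so that $k=2$, $t=4$, and $C_1=C_2=\{1,2\}$.
A ranking is regular exactly when it places $w_3$ or $w_4$ below both $o_1$ and $o_2$.
The helpers are in place if their rankings begin with
\[
h_0: w_1,\qquad h_1: z,w_1,w_2,o_1,\qquad h_2: z,w_2,o_2,\qquad h_3: z,w_3,\qquad h_4: z,w_4 .
\]
Suppose that they are, that trader $1$ ranks $w_4\succ o_1\succ o_2\succ w_3$, and that trader $2$ ranks $w_3\succ o_2\succ o_1\succ w_4$, with the other objects in arbitrary positions.
Then the traders point to each other, $p(1)=3$, and $p(2)=4$.
The four orders involved lead to the following assignments.
\begin{center}
\begin{tabular}{c|cc|ccccc}
\toprule
Order & $1$ & $2$ & $h_0$ & $h_1$ & $h_2$ & $h_3$ & $h_4$\\
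\midrule
$d_1$  & $o_2$ & $w_3$ & $w_1$ & $o_1$ & $w_2$ & $z$   & $w_4$\\
$d_2$  & $w_4$ & $o_1$ & $w_1$ & $w_2$ & $o_2$ & $w_3$ & $z$\\
\midrule
$d'_1$ & $o_1$ & $w_3$ & $w_1$ & $w_2$ & $o_2$ & $z$   & $w_4$\\
$d'_2$ & $w_4$ & $o_2$ & $w_1$ & $o_1$ & $w_2$ & $w_3$ & $z$\\
\bottomrule
\end{tabular}
\end{center}
Each helper receives the same two objects in the upper half of the table as in the lower half.
Moving probability from the upper half to the lower half thus has a single effect: trader $1$ obtains $o_1$ in place of $o_2$, and trader $2$ obtains $o_2$ in place of $o_1$.
\end{example}

Restricting the mechanism of Theorem~\ref{thm:main} to the regular rankings yields the following corollary.

\begin{corollary}
\label{cor:domain}
For every $n\ge 7$, there is a domain containing a $1-O(n^7 2^{-n})$ fraction of all rankings on which RSD is dominated by a mechanism that is strategyproof and ex-post efficient and treats equals equally.
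\end{corollary}

Next, we consider a domain that is small but has a natural meaning.
Place the objects $a_1,\dots,a_n$ on a line in this order.
A ranking is \emph{single-peaked} if each of its top sets consists of consecutive objects.
Corollary~\ref{cor:domain} does not cover this domain, because the helpers used above are not single-peaked.
Here, however, a swap of two fixed objects is enough.

\begin{theorem}
\label{thm:single-peaked}
For every $n\ge 6$, RSD is dominated on the single-peaked domain by an anonymous and strategyproof mechanism.
\end{theorem}

\begin{proof}
Consider the two single-peaked rankings
\begin{align*}
R^{\mathrm{left}}:&\quad a_3\succ a_4\succ\dots\succ a_{n-2}\succ a_2\succ a_1\succ a_{n-1}\succ a_n,\\
R^{\mathrm{right}}:&\quad a_3\succ a_4\succ\dots\succ a_{n-2}\succ a_{n-1}\succ a_n\succ a_2\succ a_1 .
\end{align*}
Call a profile \emph{active} if agents $3$ and $4$ report $R^{\mathrm{left}}$, agents $5,\dots,n$ report $R^{\mathrm{right}}$, agent~$1$ prefers $a_2$ to $a_{n-1}$, and agent~$2$ prefers $a_{n-1}$ to $a_2$.
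At an active profile, we modify the RSD lotteries by adding $\frac{1}{n!}(\mathbf{1}_{a_2}-\mathbf{1}_{a_{n-1}})$ to the lottery of agent~$1$ and subtracting the same vector from the lottery of agent~$2$.
At all other profiles, we use RSD.

We first check that no probability becomes negative at an active profile.
\begin{itemize}
\item Agent~$1$ prefers $a_{n-1}$ to $a_n$.
Indeed, a single-peaked ranking with $a_n\succ a_{n-1}$ has $a_n$ first and $a_{n-1}$ second, which is not the case for her.
In the order that begins with $5,\dots,n,3,4,1$, agents $5,\dots,n$ take $a_3,\dots,a_{n-2}$, agents $3$ and $4$ take $a_2$ and $a_1$, and agent~$1$ takes $a_{n-1}$.
\item By the symmetric argument, agent~$2$ prefers $a_2$ to $a_1$.
In the order that begins with $3,4,\dots,n,2$, the first $n-4$ agents take $a_3,\dots,a_{n-2}$.
Since $n\ge 6$, the next two agents report $R^{\mathrm{right}}$, so they take $a_{n-1}$ and $a_n$.
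Agent~$2$ then takes $a_2$.
\end{itemize}
Hence the modified matrix of probabilities is nonnegative, and its rows and columns still sum to $1$.
By the Birkhoff--von Neumann theorem, it arises from a distribution over assignments.
The resulting mechanism dominates RSD.

Agents $3,\dots,n$ always receive their RSD lotteries, so they cannot gain by misreporting.
Now fix the reports of the agents other than $1$.
If no report of agent~$1$ makes the profile active, then she too always receives her RSD lottery.
Otherwise, the swap takes place exactly when she reports that she prefers $a_2$ to $a_{n-1}$.
Let $S$ be a top set of her true ranking.
If the swap raises the probability of $S$, then she prefers $a_2$ to $a_{n-1}$, and her true report triggers the swap.
If the swap lowers the probability of $S$, then she prefers $a_{n-1}$ to $a_2$, and her true report prevents it.
Her true report also maximizes the RSD probability of $S$, so it is optimal for $S$.
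The same argument applies to agent~$2$.
The mechanism is therefore strategyproof, and its symmetrization proves the theorem.
\end{proof}

Whether the set $\mathcal{E}$ in Theorem~\ref{thm:main} can be made empty for some $n$ is the question that we leave open.
Theorem~\ref{thm:main} does show that any proof of a negative answer has to use some of the rankings in this exponentially small set.

\section{Relations to Other Notions}

We close by showing which stronger properties our two mechanisms lack.

The mechanism $\bar\varphi$ of Theorem~\ref{thm:main} is not strategyproof on the full domain, so it does not conflict with the theorem of \citet{BasteckEh25}.

\begin{example}
Take the active profile of regular rankings from the proof of Theorem~\ref{thm:main}.
Suppose that the true ranking of trader $1$ has $o_1$ at the top and the objects of $O\setminus\{o_1\}$ at the bottom.
This ranking is in $\mathcal{E}$, so reporting it gives her the RSD lottery under $\bar\varphi$.
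Her report in the active profile also has $o_1$ at the top, so RSD gives her $o_1$ with the same probability under both reports.
Under $\bar\varphi$, the report in the active profile gives her $o_1$ with a higher probability.
\end{example}

The following proposition, which generalizes the observation in Example~\ref{ex:intro}, explains why such rankings cannot take part in the trade.

\begin{proposition}
\label{prop:cover}
Let $i$ be an agent and $B\subsetneq M$ a set of objects.
Suppose that $i$ ranks the objects of $B$ at the bottom, and that every object in $B$ is the first choice of some other agent.
Then RSD never gives $i$ an object in $B$.
\end{proposition}

\begin{proof}
Suppose that $i$ receives an object in $B$ in some order, and let $Y$ be the set of objects left at her turn.
Then $Y\subseteq B$, and exactly $|Y|-1$ agents pick after her.
On the other hand, each object in $Y$ is the first choice of an agent other than $i$, and none of these agents can have picked yet.
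So at least $|Y|$ agents pick after $i$, a contradiction.
\end{proof}

Consider any trade in which an agent pays with her best object from a fixed set $B$, while the objects of $B$ may be the first choices of the other agents.
By Proposition~\ref{prop:cover}, the trade is infeasible for all rankings that end in $B$, and these form a fraction $1/\binom{n}{|B|}\ge 2^{-n}$ of all rankings.
For trades of this form, the bound in Theorem~\ref{thm:main} is therefore optimal up to the polynomial factor.
We do not claim a lower bound for arbitrary mechanisms.

Finally, the mechanism of Theorem~\ref{thm:single-peaked} is not ex-post efficient.

\begin{example}
Consider an active profile from the proof of Theorem~\ref{thm:single-peaked} in which agent~$1$ ranks $a_1$ first.
She receives $a_2$ with positive probability.
Every other agent prefers $a_2$ to $a_1$, so in any assignment that gives $a_2$ to agent~$1$, she and the holder of $a_1$ would both gain by swapping.
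\end{example}

It would be interesting to know whether RSD is dominated on the single-peaked domain by a mechanism that is both strategyproof and ex-post efficient.

\end{document}
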